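\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Bounded gaps and additive patterns in the Golomb primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Golomb primes are obtained by running through the odd primes in increasing order and discarding each one that is congruent to $1$ modulo a prime already kept. By a theorem of Erd\H{o}s, they have relative density zero in the primes. We prove that they nevertheless have bounded gaps: infinitely many pairs of Golomb primes differ by at most $1182$. More generally, for every $m$ there are infinitely many strings of $m+1$ consecutive primes, of diameter bounded in terms of $m$, that consist entirely of Golomb primes. We also prove that every large integer congruent to $3$ modulo $6$ is a sum of three Golomb primes, with an asymptotic formula for the number of representations, and that the Golomb primes contain arbitrarily long arithmetic progressions.
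\end{abstract}

\maketitle

\section{Introduction}

Three of the central theorems on additive patterns in the primes are the following. Every large odd integer is a sum of three primes (Vinogradov; see~\cite{Vaughan}). The primes contain arbitrarily long arithmetic progressions (Green and Tao~\cite{GT}). For every $m$, infinitely many intervals of bounded length contain $m+1$ primes (Zhang~\cite{Zhang} for $m=1$; Maynard~\cite{Maynard} and, independently, Tao in general).

Each of these has been extended to various subsets of the primes. The first holds for Chen primes, subject to a congruence condition~\cite{MS}, and the first two hold for primes of the form $a^2+b^2+1$~\cite{Ter,SP}. Both of these sets have relative density zero. The theorem on gaps is more sensitive to density. It holds for well-distributed subsets of positive relative density~\cite{MaynardDense}, and for primes with prescribed squarefree translates~\cite{BP}. Li and Pan~\cite{LP} proved it for primes $p$ such that $p+2$ has few prime factors, where the number of factors allowed grows with $m$.

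This paper concerns a set of relative density zero that is defined by a sieve in terms of its own elements. It was introduced by Golomb~\cite{Golomb} in 1955.

\begin{definition*}
An odd prime $p$ is a \emph{Golomb prime} if no smaller Golomb prime divides $p-1$. We list the Golomb primes as $g_1<g_2<\cdots$, and put
\[
\G=\{g_1,g_2,\ldots\}=\{3,5,17,23,29,53,83,89,113,\ldots\},\qquad \G(x)=\G\cap[1,x].
\]
\end{definition*}

Erd\H{o}s found the analogue of the prime number theorem for this set.

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm:erdos}
As $x\to\infty$,
\[
|\G(x)|\sim\frac{x}{\log x\log\log x}
\qquad\text{and}\qquad
V(x):=\prod_{q\in\G(x)}\Big(1-\frac1{q-1}\Big)\sim\frac1{\log\log x}.
\]
\end{theorem}

Agrawal~\cite{Agrawal} recently extended the first formula to residue classes with moduli up to a fixed power of $\log x$. These results count Golomb primes one at a time. We know of no earlier work on configurations of several Golomb primes, and in particular none on the following question.

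\begin{question}\label{q:main}
Do the Golomb primes have bounded gaps? Do they satisfy the theorems of Vinogradov and of Green and Tao?
\end{question}

We show that all three answers are yes. To describe the congruence conditions, let $A_p$ be the set of nonzero residue classes modulo the prime $p$, with the class $1$ also removed if $p\in\G$. Every Golomb prime other than $p$ lies in a class of $A_p$. A finite set $\cH\subset\Z$ is \emph{Golomb-admissible} if, for every prime $p$, some translate of $\cH$ reduces modulo $p$ into $A_p$.

\begin{theorem}[Main result]\label{thm:gaps}
For every $m\ge1$ there is an integer $k=k(m)\ll e^{4m}$, with $k(1)=54$, for which the following holds. If $\cH$ is a Golomb-admissible set of size $k$ and $x$ is large, then there are
\[
\gg_{\cH}\frac{x}{(\log x\log\log x)^{k}}
\]
integers $n\in(x,2x]$ such that $n+\cH$ contains $m+1$ consecutive primes, all of them Golomb primes. In particular,
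\begin{equation}\label{eq:gaps}
\liminf_{n\to\infty}\,(g_{n+1}-g_n)\le1182
\qquad\text{and}\qquad
\liminf_{n\to\infty}\,(g_{n+m}-g_n)\ll e^{4m}m\log(2m).
\end{equation}
\end{theorem}

Every Golomb prime greater than $3$ is congruent to $5$ modulo $6$. So the analogue of the twin prime conjecture, which we do not prove, is that $1182$ can be replaced by $6$. For the same reason, a sum of three such primes is congruent to $3$ modulo $6$. Our second theorem says that this is the only obstruction.

\begin{theorem}[Sums of three Golomb primes]\label{thm:three}
As $N\to\infty$ through the integers congruent to $3$ modulo $6$, the number of ordered triples of Golomb primes with sum $N$ is
\[
(1+o(1))\frac{N^2}{2(\log N\log\log N)^3}\prod_p\sigma_p(N),
\]
where
\[
\sigma_p(N)=\frac{p}{|A_p|^3}\,\#\{(a_1,a_2,a_3)\in A_p^3:\ a_1+a_2+a_3\equiv N\!\!\pmod p\}.
\]
For these $N$, the product $\prod_p\sigma_p(N)$ lies between two positive absolute constants.
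\end{theorem}

\begin{theorem}[Progressions of Golomb primes]\label{thm:AP}
Every set $A\subseteq\G$ with
\[
\limsup_{x\to\infty}\frac{|A\cap[1,x]|}{|\G(x)|}>0
\]
contains arbitrarily long arithmetic progressions.
\end{theorem}

The main obstacle in Theorem~\ref{thm:gaps} is the density. The Maynard--Tao weights for a $k$-tuple make the expected number of primes in the tuple about $\frac14\log k$. Only a proportion $1/\log\log x$ of the primes are Golomb primes, so no fixed $k$ is large enough. We recover this factor by restricting the weights to those $n$ for which none of the integers $n+h-1$, with $h\in\cH$, has a small Golomb prime factor. We then show that, under the new weights, almost every prime in the tuple is a Golomb prime. As a result, the tuples need be no longer than in Maynard's argument for ordinary primes.

\section{Notation and outline of the proof}

\subsection*{Notation}
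\begin{itemize}
\item The letter $p$ denotes a prime and $q$ a Golomb prime. The functions $\phi$, $\mu$, $\tau$ and $\Lambda$ have their usual meanings.
\item The parameter $x$ tends to infinity. We abbreviate $L=\log x$, $L_2=\log L$ and $L_3=\log L_2$, and we always put
\[
z=x^{1/L_2^{2}}.
\]
\item An integer is \emph{$z$-free} if no element of $\G(z)$ divides it.
\item We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from $\alpha$ to $\Z$. The least common multiple of $v$ and $v'$ is $[v,v']$.
\item Implied constants may depend on anything that is called fixed. A bound containing $L^{-A}$ holds for every fixed $A>0$.
\end{itemize}

\subsection*{Outline of the proof of Theorem~\ref{thm:gaps}}
An odd prime $p$ is a Golomb prime exactly when $p-1$ is $z$-free and has no Golomb prime factor greater than $z$. We treat the two conditions separately.

The parameter $z$ is small enough that the fundamental lemma of sieve theory detects $z$-free integers with relative error $L^{-A}$. This accuracy allows us to insert the condition inside the square of a Selberg weight, despite the cancellation in that square. We do this in Section~\ref{sec:tech}.

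At the same time, $z$ is large enough that the reciprocals of the Golomb primes in $(z,x]$ have sum $o(1)$. In Section~\ref{sec:large} we deduce that these primes affect a negligible proportion of the tuples of almost primes that satisfy the first condition. The Selberg weights are concentrated on tuples of almost primes and are bounded there, so Theorem~\ref{thm:gaps} follows in Section~\ref{sec:gaps}.

Section~\ref{sec:three} combines the same two steps with the circle method. Section~\ref{sec:AP} uses the weights of Section~\ref{sec:tech} as a pseudorandom majorant. One Euler product computation is left to Appendix~\ref{app}.

\section{Some sieve estimates}\label{sec:tech}

Since $\log\log z\sim L_2$, Theorem~\ref{thm:erdos} and partial summation give
\begin{equation}\label{eq:basic}
V(z)\sim\frac1{L_2},\qquad
\prod_{q\le z}\Big(1-\frac1q\Big)\asymp\frac1{L_2},\qquad
\sum_{z<q\le x}\frac1q\ll\frac{L_3}{L_2}.
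\end{equation}
Put
\[
E(r)=\max_{y\le3x}\ \max_{(c,r)=1}\Big|\sum_{\substack{p\le y\\ p\equiv c\ (r)}}\log p-\frac{y}{\phi(r)}\Big|.
\]
The Bombieri--Vinogradov theorem~\cite[Chapter~28]{Dav}, the trivial bound $E(r)\ll xL/r$ and the Cauchy--Schwarz inequality show that, for fixed $\theta<1/2$ and $C>0$,
\begin{equation}\label{eq:BV}
\sum_{r\le x^{\theta}}\tau(r)^CE(r)\ll xL^{-A}.
\end{equation}

\begin{theorem}[{Fundamental lemma; \cite[Lemma~6.3]{IK}}]\label{thm:FL}
Fix $\kappa>1$. Let $2\le y\le D$, and let $\mathcal Q$ be a set of primes not exceeding $y$. There are real numbers $\beta_v^\pm\in[-1,1]$, supported on the squarefree $v\le D$ composed of primes in $\mathcal Q$, such that
\[
\sum_{v\mid n}\beta^-_v\le\mathbf 1_{n\text{ has no prime factor in }\mathcal Q}\le\sum_{v\mid n}\beta^+_v\qquad(n\in\Z),
\]
and such that every multiplicative $g$ with $0\le g(p)\le\min(\kappa/p,1-1/\kappa)$ satisfies
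\[
\sum_v\beta_v^\pm g(v)=\big(1+O(e^{-\log D/\log y})\big)\prod_{p\in\mathcal Q}(1-g(p)).
\]
\end{theorem}

When $y=z$ and $D$ is a fixed power of $x$, the relative error is $O(L^{-A})$. The choice $D=y$ gives the usual \emph{upper bound sieve}. Namely, suppose that $X\ge y^2$ and that we remove $\omega_p<p$ residue classes modulo each prime $p\le y$, where $\omega_p=O(1)$. Then the number of positive integers up to $X$ that remain is
\begin{equation}\label{eq:upper}
\ll X\prod_{p\le y}\Big(1-\frac{\omega_p}{p}\Big).
\end{equation}

\subsection{Regular systems}
Fix $k,t\ge1$. Let $\Psi=(\psi_1,\ldots,\psi_k)$ be a system of affine-linear forms on $\Z^t$ with integer coefficients, which may depend on $x$. Let $\chi(n)=1$ if $\prod_j(\psi_j(n)-1)$ is $z$-free, and $\chi(n)=0$ otherwise. Define
\begin{align*}
\Omega_r&=\{c\in(\Z/r\Z)^t:\ \psi_j(c)\not\equiv1\!\!\pmod q\text{ for all $j$ and all $q\in\G(z)$ dividing $r$}\},\\
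N_p&=\#\{c\in\Omega_p:\ \psi_j(c)\not\equiv0\!\!\pmod p\text{ for all }j\},
\end{align*}
and
\[
Y=\prod_{q\le z}\frac{|\Omega_q|}{q^t},\qquad
\fS=\prod_p\frac{N_p}{p^t}\Big(1-\frac1p\Big)^{-k}.
\]
We call $\Psi$ \emph{regular} if the following hold for some fixed $\kappa$ and some $w\le L_3$.
\begin{enumerate}
\item[(R1)] $N_p\ge p^{t-1}$ for every prime $p$.
\item[(R2)] For $p>w$, the congruences $\psi_j\equiv0$ and $\psi_j\equiv1$, where $1\le j\le k$, define $2k$ distinct hyperplanes in $(\Z/p\Z)^t$.
\item[(R3)] $1-|\Omega_q|/q^t\le\min(\kappa/q,1-1/\kappa)$ for every $q\le z$.
\end{enumerate}
All our estimates are uniform over regular systems with given $k$, $t$ and $\kappa$.

The main example is the \emph{tuple case}, in which $t=1$ and $\psi_j(n)=n+h_j$ for a fixed Golomb-admissible set $\{h_1,\ldots,h_k\}$. The $h_j$ have the same parity, so the $2k$ integers $h_j$ and $h_j-1$ are distinct. Hence this system is regular with $\kappa=k+1$ and $w=O(1)$, and by~\eqref{eq:basic},
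\begin{equation}\label{eq:size}
Y\asymp\fS\asymp L_2^{-k}.
\end{equation}
In the tuple case, once an index $i$ has been chosen, we also put
\[
\Omega_r^*=\{c\in\Omega_r:\ (c+h_i,r)=1\},\qquad Y^*=\prod_{q\le z}\frac{|\Omega_q^*|}{q-1}.
\]
A \emph{large box} is a product $\cB\subset\Z^t$ of intervals of integers, each of length at least $x^{9/10}$.

\begin{lemma}\label{lem:dist}
\textup{(a)} Let $\Psi$ be regular and let $\cB$ be a large box. For $r\le x^{4/5}$ and $c\in\Omega_r$,
\[
\sum_{\substack{n\in\cB\\ n\equiv c\ (r)}}\chi(n)=\big(1+O(L^{-A})\big)\frac{|\cB|\,Y}{|\Omega_r|}.
\]
\textup{(b)} In the tuple case, for fixed $\theta<1/2$ and $C>0$,
\[
\sum_{r\le x^\theta}\tau(r)^C\max_{y\le3x}\ \max_{c\in\Omega_r^*}
\Big|\sum_{\substack{p\le y\\ p-h_i\equiv c\ (r)}}\chi(p-h_i)\log p-\frac{yY^*}{|\Omega_r^*|}\Big|\ll xL^{-A}.
\]
\end{lemma}

\begin{proof}
In both parts we use Theorem~\ref{thm:FL} with $\mathcal Q=\{q\le z:q\nmid r\}$. The conditions at the primes dividing $r$ already hold on the class $c$.

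(a) Let $D=x^{1/20}$ and $g(q)=1-|\Omega_q|/q^t$. For $v$ in the support of $\beta^\pm$ we have $rv\le x^{17/20}$. So the number of $n\in\cB$ with $n\equiv c\pmod r$ and $v\mid\prod_j(\psi_j(n)-1)$ is
\[
|\cB|r^{-t}g(v)\big(1+O(x^{-1/20})\big).
\]
By (R3), both $\prod_q(1+g(q))$ and $\prod_q(1-g(q))^{-1}$ are $O(L^\kappa)$. Therefore the sum in (a) is $(1+O(L^{-A}))|\cB|r^{-t}\prod_{q\in\mathcal Q}(1-g(q))$. By the Chinese remainder theorem, $r^{-t}\prod_{q\in\mathcal Q}(1-g(q))=Y/|\Omega_r|$.

(b) Let $D=x^\varepsilon$, where $\varepsilon>0$ is fixed and $\theta+\varepsilon<1/2$. Let $g(q)=1-|\Omega_q^*|/(q-1)$. Then $g(q)\le\min(k,q-2)/(q-1)$, so we may take $\kappa=2k+1$. The condition $v\mid\prod_j(p-h_i+h_j-1)$ holds on $g(v)\phi(v)\le\tau(v)^k$ reduced classes modulo $v$, and the primes dividing $v$ have total weight $O(L)$. So the difference inside the absolute value is
\[
\ll\frac{xL^{-A}}{\phi(r)}+\sum_{v\le D}\big(\tau(v)^kE(rv)+L\big).
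\]
Multiply by $\tau(r)^C$, sum over $r$, and apply~\eqref{eq:BV} to the moduli $rv$.
\end{proof}

\subsection{Selberg weights}
Fix $\vartheta<1/4$. Fix also a smooth, compactly supported function $f:\R^k\to\R$ that vanishes at every $u\in[0,\infty)^k$ with $u_1+\cdots+u_k\ge\vartheta$. For $d=(d_1,\ldots,d_k)\in\mathbb N^k$, put
\[
\lambda_d=\mu(d_1)\cdots\mu(d_k)\,f\Big(\frac{\log d_1}{L},\ldots,\frac{\log d_k}{L}\Big),
\]
and define
\[
\Lambda_f(a_1,\ldots,a_k)=\sum_{d_1\mid a_1,\ldots,d_k\mid a_k}\lambda_d,\qquad
I(f)=\int_{[0,\infty)^k}(\partial_1\cdots\partial_kf)^2 .
\]
We write $f_i$ for the function of $k-1$ variables obtained by setting $u_i=0$.

The following proposition evaluates all the main terms that we meet. It is a version of the computation in~\cite[Section~10]{GT} and~\cite{Polymath} with general local densities, and we prove it in Appendix~\ref{app}.

\begin{proposition}\label{prop:euler}
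For each prime $p$, let $E_{p,1},\ldots,E_{p,k}$ be events in a probability space, and let $\pi_p$ be the probability that none of them occurs. Suppose that $\pi_p\ge1/p$ for all $p$. Suppose also that, for some $w\le L_3$ and all $p>w$,
\[
\PP(E_{p,j})=\frac1p+O(p^{-2}),\qquad \PP(E_{p,j}\cap E_{p,j'})=O(p^{-2})\quad(j\ne j').
\]
Put
\[
T=\sum_{d,d'}\lambda_d\lambda_{d'}\prod_p\PP\Big(\bigcap_{j:\,p\mid d_jd_j'}E_{p,j}\Big),
\qquad H=\prod_p\pi_p\Big(1-\frac1p\Big)^{-k}.
\]
\begin{enumerate}
\item[(i)] We have $H\gg L_2^{-O(1)}$ and $T=(I(f)+o(1))HL^{-k}$.
\item[(ii)] If $w=O(1)$, and the hypotheses at one prime $p_0$ are replaced by the condition that $\PP(E_{p_0,j})=1$ for some $j$, then $T\ll(\log p_0)^2L^{-k-2}$.
\end{enumerate}
\end{proposition}

We deduce the weighted estimates that we need. Write
\[
\rho(n)=\chi(n)\,\Lambda_f(\psi_1(n),\ldots,\psi_k(n))^2.
\]

\begin{proposition}\label{prop:weights}
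\textup{(a)} If $\Psi$ is regular and $\cB$ is a large box, then
\[
\sum_{n\in\cB}\rho(n)=(I(f)+o(1))\frac{|\cB|\,\fS}{L^k}.
\]
\textup{(b)} In the tuple case with $k\ge2$, for each $i$,
\[
\sum_{\substack{x<n\le2x\\ n+h_i\text{ prime}}}\rho(n)=(I(f_i)+o(1))\frac{x\,\fS}{L^k}.
\]
\textup{(c)} In the tuple case, for each $j$ and each prime $p_0\le x^{1/4}$,
\[
\sum_{\substack{x<n\le2x\\ p_0\mid n+h_j}}\rho(n)\ll\frac{(\log p_0)^2}{p_0L^2}\cdot\frac{x\,\fS}{L^k}.
\]
\end{proposition}

\begin{proof}
(a) Choose $c$ uniformly from $\Omega_p$, and let $E_{p,j}$ be the event $\psi_j(c)\equiv0\pmod p$. Then $\pi_p=N_p/|\Omega_p|$, and (R1)--(R3) give the hypotheses of Proposition~\ref{prop:euler}. Since $|\Omega_p|=p^t$ for $p\notin\G(z)$, we have $YH=\fS$.

Expand the square in $\rho(n)$. For given $d$ and $d'$, the divisibility conditions depend only on $n$ modulo $r$, where $r\le x^{2\vartheta}$ is the product of the primes dividing $\prod_jd_jd_j'$. By Lemma~\ref{lem:dist}(a), the sum is
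\[
|\cB|\,Y\big(T+O(L^{-A}T^+)\big),
\]
where $T^+$ is $T$ with each term replaced by its absolute value. Now
\[
T^+\ll\prod_{p\le x}\big(1+4^k(1-\pi_p)\big)\ll L^{O(1)},
\]
so Proposition~\ref{prop:euler}(i) gives (a).

(b) If $n+h_i$ is prime, then only $d_i=1$ contributes to $\Lambda_f$, which therefore equals the weight $\Lambda_{f_i}$ of the other $k-1$ forms. Insert the factor $\log(n+h_i)\sim L$, and argue as in (a), with $c$ uniform on $\Omega_p^*$ and with the events $E_{p,j}$ for $j\ne i$. Each $r$ arises from at most $\tau(r)^{2k}$ pairs $(d,d')$, and each pair determines at most one class modulo $r$. As $2\vartheta<1/2$, Lemma~\ref{lem:dist}(b) bounds the total error by $O(xL^{-A})$. The main term is
\[
(I(f_i)+o(1))\frac{xY^*}{L^{k-1}}\prod_p\frac{N_p}{|\Omega_p^*|}\Big(1-\frac1p\Big)^{-(k-1)}
=(I(f_i)+o(1))\frac{x}{L^{k-1}}\prod_p\frac{N_p}{p-1}\Big(1-\frac1p\Big)^{-(k-1)}.
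\]
The last product is $\fS$. Dividing by $L$ gives (b).

(c) Use the events from (a). If $E_{p_0,j}$ is empty, the sum is zero. Otherwise $\PP(E_{p_0,j})\ll1/p_0$. Repeat the proof of (a) with the moduli $[r,p_0]\le x^{3/4}$. The sum is
\[
\ll xY\,\PP(E_{p_0,j})\big(|T|+L^{-A}\big),
\]
where $T$ is now formed with the measure at $p_0$ conditioned on $E_{p_0,j}$. Apply Proposition~\ref{prop:euler}(ii) and~\eqref{eq:size}.
\end{proof}

\section{Large Golomb prime factors}\label{sec:large}

We now show that the Golomb primes greater than $z$ can be neglected. The proof sieves the cofactor when the Golomb prime is of moderate size, and sieves the Golomb prime itself when it is close to $x$. For a single prime in a residue class, this treatment of the ranges is carried out in~\cite[Section~4]{Agrawal}. We need a version for tuples of almost primes.

\begin{proposition}\label{prop:large}
Fix $\eta\in(0,1/4]$ and distinct integers $h_1,\ldots,h_k$ of the same parity. The number of positive integers $n\le2x$ such that
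\begin{enumerate}
\item[(i)] no $n+h_j$ has a prime factor up to $x^\eta$,
\item[(ii)] every $n+h_j-1$ is $z$-free, and
\item[(iii)] some $n+h_j-1$ is divisible by a Golomb prime
\end{enumerate}
is $O\big(x(LL_2)^{-k}L_2^{-1/(3k)}\big)$.
\end{proposition}

\begin{proof}
By symmetry we may assume that (iii) holds with $j=1$. Apart from $O(1)$ values of $n$, we can write $n+h_1-1=mq\le3x$ with $m\ge1$ and $q>z$. Put $c_j=h_j-h_1$. Then $mq+c_j+1$ has no prime factor up to $x^\eta$, and $mq+c_j$ is $z$-free. Choose a constant $C>2k$ such that the $2k$ integers $c_j$ and $c_j+1$ are distinct modulo every prime $p>C$. Let $\delta=L_2^{-1/(2k)}$, so that $z\le x^{\delta/2}\le x^\eta$ for large $x$.

First fix $q\le x^{1-\delta}$. Let $C<p\le x^{\delta/2}$ with $p\ne q$. Then $m$ avoids $k$ classes modulo $p$, and it avoids $2k$ classes if $p\in\G(z)$. By~\eqref{eq:upper}, \eqref{eq:basic} and Mertens' theorem, there are $O\big((x/q)(\delta LL_2)^{-k}\big)$ choices for $m\le3x/q$. Summing over $q$ with~\eqref{eq:basic}, we get
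\begin{equation}\label{eq:medium}
\ll\frac{x}{(LL_2)^k}\cdot\frac{\delta^{-k}L_3}{L_2}=\frac{x}{(LL_2)^k}\cdot\frac{L_3}{L_2^{1/2}}.
\end{equation}

Now suppose that $q>x^{1-\delta}$. Then $m\le3x^\delta$ and $m$ is $z$-free. Fix $m$, and let $C<p\le x^\eta$ with $p\nmid m$. Since $q$ is a prime larger than $p$, the integer $mq$ avoids the $k+1$ classes $0,-c_1-1,\ldots,-c_k-1$ modulo $p$. If $p\in\G(z)$, it also avoids the $k-1$ classes $-c_2,\ldots,-c_k$. By~\eqref{eq:upper}, the number of choices for $q\le3x/m$ is
\[
\ll\frac xm\Big(\frac m{\phi(m)}\Big)^{2k}\frac1{L^{k+1}L_2^{k-1}}.
\]
Moreover,
\[
\sum_{\substack{m\le3x^\delta\\ m\ z\text{-free}}}\frac1m\Big(\frac m{\phi(m)}\Big)^{2k}
\le\prod_{\substack{p\le3x^\delta\\ p\notin\G(z)}}\Big(1+\frac1p+O(p^{-2})\Big)\ll\frac{\delta L}{L_2}.
\]
So this range contributes $O(\delta x(LL_2)^{-k})$. Together with~\eqref{eq:medium}, this proves the proposition.
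\end{proof}

\section{Bounded gaps: proof of Theorem~\ref{thm:gaps}}\label{sec:gaps}

For a square-integrable function $F$ on $[0,\infty)^k$ with bounded support, let
\[
J_i(F)=\int_{[0,\infty)^{k-1}}\Big(\int_0^\infty F(u)\,du_i\Big)^2\prod_{j\ne i}du_j .
\]
Maynard's constant $M_k$ is the supremum of $\sum_iJ_i(F)/\int F^2$ over the nonzero $F$ supported on the simplex $u_1+\cdots+u_k\le1$; see~\cite{Maynard}. We use two bounds proved by Polymath~\cite{Polymath}:
\[
M_{54}>4\qquad\text{and}\qquad M_k\ge\log k-O(1).
\]
They allow us to choose $k=k(m)\ll e^{4m}$, with $k(1)=54$, such that $M_k>4m$.

The functionals $J_i$ are continuous in the $L^2$ norm on the simplex. Shrinking the support by a factor $\vartheta$ multiplies the ratio $\sum_iJ_i(F)/\int F^2$ by $\vartheta$. So, for $\vartheta<1/4$ close enough to $1/4$, there is a smooth $F$, compactly supported in $\{u_j>0,\ \sum_ju_j<\vartheta\}$, with
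\[
\gamma:=\sum_{i=1}^kJ_i(F)-m\int F^2>0.
\]
Let $f(u)=\int_{u_1}^\infty\!\cdots\int_{u_k}^\infty F$, multiplied by a smooth, compactly supported function that equals $1$ on $[0,1]^k$. Then $I(f)=\int F^2$ and $I(f_i)=J_i(F)$.

Let $\cH=\{h_1<\cdots<h_k\}$ be Golomb-admissible, and let $\rho$ be the corresponding weight. Let $P(n)$ be the number of primes in $n+\cH$, and put $X=x\fS L^{-k}\asymp x(LL_2)^{-k}$. By Proposition~\ref{prop:weights}(a) and~(b),
\begin{equation}\label{eq:positive}
\sum_{x<n\le2x}(P(n)-m)\rho(n)=(\gamma+o(1))X.
\end{equation}
Note that $|P(n)-m|=O(1)$. We discard three sets of integers $n$ from this sum.
\begin{enumerate}
\item We discard those $n$ for which some $n+h_j$ has a prime factor up to $x^\eta$. By Proposition~\ref{prop:weights}(c), their total weight is
\[
\ll X\sum_{p\le x^\eta}\frac{(\log p)^2}{pL^2}\ll\eta^2X,
\]
with an implied constant independent of $\eta$. Fix $\eta\in(0,1/4]$ so small that they contribute at most $\gamma X/2$ in absolute value to~\eqref{eq:positive}. For the remaining $n$, each $n+h_j$ has $O(1)$ divisors, and so $\rho(n)=O(1)$. This use of almost primes is due to Pintz~\cite{Pintz}; see also~\cite{MaynardDense,Polymath}.
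\item Among the remaining $n$, we discard those for which some $n+h_j-1$ is divisible by a Golomb prime. Since $\rho(n)=0$ unless $\chi(n)=1$, Proposition~\ref{prop:large} shows that their total weight is $o(X)$.
\item Among the remaining $n$, we discard those for which $n+h$ is prime for some integer $h\in[h_1,h_k]\setminus\cH$. For each such $h$, none of $k+1$ distinct translates of $n$ has a prime factor up to $x^\eta$. By~\eqref{eq:upper}, the total weight is $O(xL^{-k-1})=o(X)$.
\end{enumerate}
The surviving terms of~\eqref{eq:positive} are bounded and have sum at least $\gamma X/3$. Hence $P(n)\ge m+1$ for $\gg X$ surviving integers $n$. For such $n$, every prime in $[n+h_1,n+h_k]$ lies in $n+\cH$ by step~(3), and is a Golomb prime by step~(2). This proves the first assertion of Theorem~\ref{thm:gaps}.

It remains to find short Golomb-admissible sets. For a set of size $k$, the condition at $p$ is automatic if $p>2k$, and also if $p>k$ and $p\notin\G$. In particular, the first $k$ Golomb primes greater than $2k$ form a Golomb-admissible set. By Theorem~\ref{thm:erdos}, its diameter is $O(k\log k\log\log k)$. This gives the second bound in~\eqref{eq:gaps}.

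For $k=54$, let $\cH$ consist of the negatives of the $30$ numbers
\begin{gather*}
1,\ 61,\ 73,\ 97,\ 103,\ 127,\ 151,\ 157,\ 163,\ 181,\ 193,\ 223,\ 241,\ 277,\ 283,\\
307,\ 313,\ 337,\ 397,\ 421,\ 433,\ 457,\ 487,\ 523,\ 541,\ 547,\ 571,\ 601,\ 607,\ 613,
\end{gather*}
together with the $24$ numbers
\begin{gather*}
113,\ 149,\ 173,\ 197,\ 227,\ 257,\ 263,\ 269,\ 293,\ 317,\ 347,\ 353,\\
359,\ 383,\ 389,\ 419,\ 449,\ 467,\ 479,\ 503,\ 509,\ 557,\ 563,\ 569.
\end{gather*}
For every $h\in\cH$, the number $|h|$ is either $1$ or a prime greater than $53$ other than $83$ and $89$. Also, $h-1$ is divisible by none of $3,5,17,23,29,53,83,89$, which are the Golomb primes up to $108$. So $\cH$ itself reduces into $A_p$ at every prime where the condition is not automatic. Its diameter is $613+569=1182$. This completes the proof of Theorem~\ref{thm:gaps}.\qed

\section{Sums of three Golomb primes: proof of Theorem~\ref{thm:three}}\label{sec:three}

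In this section $x=N\equiv3\pmod6$. Let $\mathcal P_z$ be the set of odd primes $p\le N$ such that $p-1$ is $z$-free. It contains $\G(N)$. We first count representations by elements of $\mathcal P_z$, using
\[
S(\alpha)=\sum_{p\in\mathcal P_z}e(p\alpha)\log p.
\]
Let $Q=L^B$, where $B$ is a large constant. The major arcs $\mathfrak M\subset\R/\Z$ are the disjoint arcs $|\alpha-b/r|\le Q/N$ with $r\le Q$ and $(b,r)=1$. The minor arcs $\mathfrak m$ are their complement.

\begin{lemma}\label{lem:major}
We have $\prod_p\sigma_p(N)\asymp1$ and
\[
\int_{\mathfrak M}S(\alpha)^3e(-N\alpha)\,d\alpha=(1+o(1))\frac{N^2}{2L_2^3}\prod_p\sigma_p(N).
\]
\end{lemma}

\begin{lemma}\label{lem:minor}
If $B$ is large enough, then $S(\alpha)\ll NL^{-2}$ for all $\alpha\in\mathfrak m$.
\end{lemma}

We deduce the theorem from these lemmas before proving them. By Parseval's identity, $\int_0^1|S|^2\ll NL$, so the minor arcs contribute $O(N^2/L)$. At most $3N^2/L^5$ triples with sum $N$ have an entry below $N/L^5$, and in all other triples each logarithm is $(1+o(1))L$. So the formula in Theorem~\ref{thm:three} holds with $\mathcal P_z$ in place of $\G$. By symmetry, it remains to show that $o(N^2(LL_2)^{-3})$ of these triples $(p_1,p_2,p_3)$ have $p_1\in\mathcal E:=\mathcal P_z\setminus\G$.

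Proposition~\ref{prop:large}, with $k=1$, $h_1=0$ and $\eta=1/4$, gives
\begin{equation}\label{eq:E}
|\mathcal E|\ll NL^{-1}L_2^{-4/3}.
\end{equation}
Fix $p_1$ and put $n=N-p_1\ge6$. Apart from $O(N^{1/4})$ choices, $p_2$ avoids the classes $0$ and $n$ modulo every prime up to $N^{1/4}$. It also avoids $1$ and $n-1$ modulo every $q\le z$. These four classes are distinct unless the prime divides $n(n-1)(n-2)$. By~\eqref{eq:upper}, the number of choices for $p_2$ is
\[
\ll\frac{N}{(LL_2)^2}\,R(n)^4,\qquad\text{where}\quad R(n)=\prod_{i=0}^2\frac{n-i}{\phi(n-i)}.
\]
Write $(n/\phi(n))^{96}=\sum_{d\mid n}a(d)$. The function $a$ is nonnegative, multiplicative and supported on squarefree integers, and $a(p)\ll1/p$. We use the Brun--Titchmarsh inequality for $d\le\sqrt N$ and the trivial bound for larger $d$. This gives
\[
\sum_{p\le N-6}R(N-p)^{32}\le\sum_{i=0}^2\ \sum_{p\le N-6}\ \sum_{d\mid N-p-i}a(d)
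\ll\frac NL\sum_{d\le\sqrt N}\frac{a(d)}{\phi(d)}+N\sum_{\sqrt N<d\le N}\frac{a(d)}d\ll\frac NL .
\]
By H\"older's inequality and~\eqref{eq:E}, the number of triples with $p_1\in\mathcal E$ is
\[
\ll\frac{N}{(LL_2)^2}\,|\mathcal E|^{7/8}\Big(\frac NL\Big)^{1/8}\ll\frac{N^2}{(LL_2)^3}\,L_2^{-1/6}.
\]
This proves Theorem~\ref{thm:three}, given the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:major}]
Let $U_r$ be the set of classes modulo $r$ that reduce into $A_p$ for every $p\mid r$, and put
\[
\gamma(r,b)=\frac1{|U_r|}\sum_{c\in U_r}e(bc/r),\qquad u(\xi)=\sum_{n\le N}e(n\xi).
\]
Apply Lemma~\ref{lem:dist}(b) to the set $\{0\}$. Here $Y^*=V(z)$, and $\Omega_r^*=U_r$ for $r\le Q$, since $Q<z$. Partial summation gives
\[
S(b/r+\xi)=V(z)\gamma(r,b)u(\xi)+O(NQ^{-4})\qquad(r\le Q,\ |\xi|\le Q/N).
\]
The major arcs have measure $O(Q^3/N)$, and
\[
\int_{|\xi|\le Q/N}u(\xi)^3e(-N\xi)\,d\xi=(1+o(1))\frac{N^2}{2}.
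\]
Hence the integral in the lemma is
\[
(1+o(1))\frac{V(z)^3N^2}{2}\sum_{r\le Q}C(r)+O\Big(\frac{N^2}Q\Big),
\qquad C(r)=\sum_{\substack{b\ (r)\\(b,r)=1}}\gamma(r,b)^3e(-bN/r).
\]
The function $C$ is multiplicative, by the Chinese remainder theorem. If $p^2\mid r$, then $U_r$ is invariant under translation by $r/p$, so $C(r)=0$. For $p\nmid b$ we have $\gamma(p,b)\ll1/p$, and so $C(p)\ll p^{-2}$. By orthogonality, $1+C(p)=\sigma_p(N)$. It follows that $\sum_{r\le Q}C(r)=\prod_p\sigma_p(N)+o(1)$, uniformly in $N$.

Finally, $\sigma_2(N)=2$ and $\sigma_3(N)=3$. For $p\ge5$, the set $A_p$ consists of at least $p-2$ consecutive classes, and $3(p-2)-2\ge p$. So every class is a sum of three elements of $A_p$, and $\sigma_p(N)\ge p^{-2}$. As $\sigma_p(N)=1+O(p^{-2})$, the product is bounded above and below. Now use~\eqref{eq:basic}.
\end{proof}

Lemma~\ref{lem:minor} is an exponential sum estimate of Bombieri--Vinogradov type. Estimates of this kind appear in~\cite{Balog,Mat}. We need only a small level, for which the proof is short.

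\begin{proof}[Proof of Lemma~\ref{lem:minor}]
Let $\alpha\in\mathfrak m$. By Dirichlet's theorem, $|\alpha-b/r|\le r^{-2}$ for some coprime $b$ and $r$ with $Q<r\le N/Q$. By~\cite[Lemma~2.2]{Vaughan},
\[
\sum_{n\le N^{9/10}}\min\Big(\frac Nn,\frac1{\|n\alpha\|}\Big)\ll\Big(\frac Nr+N^{9/10}+r\Big)L\ll\frac{NL}Q.
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:min}
\sum_{n\le N^{9/10}}\tau(n)^2\min\Big(\frac Nn,\frac1{\|n\alpha\|}\Big)\ll NL^{O(1)}Q^{-1/2}.
\end{equation}
Throughout this proof, the exponents $O(1)$ do not depend on $B$.

Take the weights $\beta_v^\pm$ of Theorem~\ref{thm:FL} with $\mathcal Q=\G(z)$ and $D=N^{1/10}$. By that theorem and~\eqref{eq:BV},
\[
\sum_{p\le N}\log p\sum_{v\mid p-1}(\beta_v^+-\beta_v^-)\ll NL^{-A}.
\]
Therefore
\[
S(\alpha)=\sum_{N^{1/3}<n\le N}\Lambda(n)\Phi(n)+O(NL^{-A}),
\qquad \Phi(n)=e(n\alpha)\sum_{v\mid n-1}\beta_v^+ .
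\]
Apply Vaughan's identity~\cite[Chapter~24]{Dav} with both parameters equal to $N^{1/3}$. After partial summation and a dyadic decomposition, it is enough to bound sums of two types, at the cost of a factor $L^{O(1)}$.

The first type is $\sum_{m\le N^{2/3}}|\sum_{l\in I_m}\Phi(ml)|$, where $I_m\subseteq[1,N/m]$ is an interval. For given $m$ and $v$, the condition $v\mid ml-1$ confines $l$ to at most one class modulo $v$. So this sum is
\[
\ll\sum_{m\le N^{2/3}}\ \sum_{v\le N^{1/10}}\min\Big(\frac N{mv},\frac1{\|mv\alpha\|}\Big),
\]
which is bounded by~\eqref{eq:min}.

The second type is
\[
\Sigma=\sum_{M<m\le2M}\ \sum_{\substack{K<l\le2K\\ ml\le N}}a_mb_l\,\Phi(ml),
\]
where $M,K\ge N^{1/3}$, $MK\le N$, $|a_m|\le\tau(m)$ and $|b_l|\le1$. Apply the Cauchy--Schwarz inequality in $m$ and expand the square. For given $l,l',v,v'$, the variable $m$ runs over the intersection of an interval with at most one class modulo $[v,v']\le N^{1/5}\le M$. Thus
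\[
|\Sigma|^2\ll ML^{O(1)}\sum_{l,l'}\ \sum_{v,v'\le N^{1/10}}\min\Big(\frac M{[v,v']},\frac1{\|(l-l')[v,v']\alpha\|}\Big).
\]
The terms with $l=l'$ contribute $O(M^2KL^{O(1)})$ to the right-hand side. In the other terms, put $n=|l-l'|\,[v,v']$. Then $n\le KN^{1/5}\le N^{9/10}$ and $M/[v,v']\le N/n$. Each $n$ arises from $O(K\tau(n)^2)$ quadruples $(l,l',v,v')$. By~\eqref{eq:min},
\[
|\Sigma|^2\ll N^2L^{O(1)}\big(K^{-1}+Q^{-1/2}\big).
\]
Altogether $S(\alpha)\ll NL^{O(1)}Q^{-1/4}$, which proves the lemma.
\end{proof}

\section{Arithmetic progressions: proof of Theorem~\ref{thm:AP}}\label{sec:AP}

We follow the method of Green and Tao~\cite{GT}, using the following transference theorem.

\begin{theorem}[Conlon, Fox and Zhao~\cite{CFZ}]\label{thm:CFZ}
Fix $s\ge3$ and $\delta>0$. Consider the $s2^{s-1}$ linear forms
\begin{equation}\label{eq:forms}
\sum_{i\ne j}(j-i)\,n_i^{(\epsilon_i)}\qquad\big(1\le j\le s,\ \epsilon\in\{0,1\}^{\{1,\ldots,s\}\setminus\{j\}}\big)
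\end{equation}
in the $2s$ variables $n_i^{(0)},n_i^{(1)}$. Let $N\to\infty$ through primes, and let $\nu:\Z/N\Z\to[0,\infty)$. Suppose that, for every subset $\mathcal L$ of these forms, the mean of $\prod_{\ell\in\mathcal L}\nu(\ell(n))$ over $n\in(\Z/N\Z)^{2s}$ is $1+o(1)$. Then every function $F$ with $0\le F\le\nu$ and mean at least $\delta$ satisfies
\[
\frac1{N^2}\sum_{a,d\in\Z/N\Z}F(a)F(a+d)\cdots F(a+(s-1)d)\ge c(s,\delta)-o(1),
\]
where $c(s,\delta)>0$.
\end{theorem}

Fix $s\ge3$. Let $x\to\infty$ along a sequence on which $|A\cap(\sqrt x,x]|\gg x/(LL_2)$. Put $w=L_3$ and $W=\prod_{p\le w}p$, so that $W\le L_2^2$. Exactly $\phi(W)V(w)$ classes modulo $W$ reduce into $A_p$ for all $p\le w$. So one of them, represented by $b\in[1,W]$, has the property that
\begin{equation}\label{eq:A'}
A'=\{n\in\Z:\ Wn+b\in A\cap(\sqrt x,x]\}
\qquad\text{satisfies}\qquad
|A'|\gg\frac{x}{LL_2\,\phi(W)V(w)}.
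\end{equation}
Choose a prime $N\in(2x/W,4x/W]$. Then $A'\subseteq[0,N/2)$.

Fix a smooth, compactly supported $f_0:\R\to\R$ with $f_0(0)=1$ and $f_0(u)=0$ for $u\ge1/(5s2^{s-1})$. For $n\in\Z$, define
\[
\tilde\nu(n)=C_x\,\mathbf 1_{Wn+b-1\text{ is $z$-free}}\ \Lambda_{f_0}(Wn+b)^2,
\qquad C_x=\frac{\phi(W)}{W}\cdot\frac{V(w)}{V(z)}\cdot\frac{L}{I(f_0)}.
\]
Let $\nu$ be the function on $\Z/N\Z$ that agrees with $\tilde\nu$ on $[0,N)$.

We check the hypothesis of Theorem~\ref{thm:CFZ}. Let $\ell_1,\ldots,\ell_k$ be distinct forms from~\eqref{eq:forms}, let $c_1,\ldots,c_k$ be any integers, and put $\psi_j=W(\ell_j+c_j)+b$. No two of the $\ell_j$ involve the same set of variables, so (R2) holds for large $x$. For $p\le w$ we have $N_p=|\Omega_p|=p^{2s}$, by the choice of $b$. For $p>w$, inclusion--exclusion gives
\[
\frac{N_p}{p^{2s}}=
\begin{cases}
1-2k/p+O(p^{-2})&\text{if }p\in\G(z),\\
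1-k/p+O(p^{-2})&\text{otherwise.}
\end{cases}
\]
Hence the system is regular, and
\[
\fS=(1+o(1))\Big(\frac W{\phi(W)}\cdot\frac{V(z)}{V(w)}\Big)^k.
\]
Apply Proposition~\ref{prop:weights}(a) with $f(u)=f_0(u_1)\cdots f_0(u_k)$. For every large box $\cB\subset\Z^{2s}$, and uniformly in the $c_j$, it gives
\begin{equation}\label{eq:box}
\frac1{|\cB|}\sum_{n\in\cB}\prod_{j=1}^k\tilde\nu(\ell_j(n)+c_j)=1+o(1).
\end{equation}

Divide $[0,N)$ into $\lfloor L\rfloor$ intervals of almost equal length. This divides $[0,N)^{2s}$ into large boxes. On any one box, $\ell_j$ varies by $O(N/L)$. So the least nonnegative residue of $\ell_j(n)$ modulo $N$ is $\ell_j(n)+c_j$, where $c_j$ takes at most two values on the box. On all but a proportion $O(1/L)$ of the boxes, every $c_j$ is constant, and the mean of $\prod_j\nu(\ell_j(n))$ is $1+o(1)$ by~\eqref{eq:box}. On the other boxes we sum~\eqref{eq:box} over the possible values of the $c_j$, and find that the mean is $O(1)$. So the hypothesis holds.

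If $n\in A'$, then $Wn+b$ is a Golomb prime greater than $\sqrt x$, and therefore $\nu(n)=C_x$. Thus $F=C_x\mathbf 1_{A'}$ satisfies $0\le F\le\nu$. By~\eqref{eq:A'} and~\eqref{eq:basic}, its mean is $\gg1$. The terms with $d=0$ contribute at most $C_x^s/N=o(1)$ to the average in Theorem~\ref{thm:CFZ}. So $A'$ contains a nonconstant $s$-term progression modulo $N$. Since $A'\subseteq[0,N/2)$, this is a progression of integers, and its image under $n\mapsto Wn+b$ lies in $A$. This proves Theorem~\ref{thm:AP}.\qed

\appendix
\section{Proof of Proposition~\ref{prop:euler}}\label{app}

By Fourier inversion, there is a Schwartz function $\varphi$ on $\R^k$ such that
\begin{equation}\label{eq:fourier}
f(u)=\int_{\R^k}\varphi(\xi)\exp\Big(-\sum_j(1+i\xi_j)u_j\Big)\,d\xi .
\end{equation}
Put $s_j=(1+i\xi_j)/L$ and $s_j'=(1+i\xi_j')/L$, and insert~\eqref{eq:fourier} into the definition of $T$. The resulting sum over $d$ and $d'$ converges absolutely, since $\sum_p\PP(E_{p,j})p^{-1/L}<\infty$. So
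\[
T=\iint\varphi(\xi)\varphi(\xi')\prod_pK_p\,d\xi\,d\xi',
\qquad
K_p=\EE\prod_{j:\,E_{p,j}\text{ occurs}}(1-p^{-s_j})(1-p^{-s_j'}).
\]
Define
\[
Z_p=\prod_{j=1}^k\frac{(1-p^{-1-s_j})(1-p^{-1-s_j'})}{1-p^{-1-s_j-s_j'}},\qquad
Z=\prod_pZ_p=\prod_{j=1}^k\frac{\zeta(1+s_j+s_j')}{\zeta(1+s_j)\zeta(1+s_j')}.
\]
We regard $H_p(s)=K_p/Z_p$ as a function of $s=(s_1,s_1',\ldots,s_k,s_k')$ in the region where all real parts are nonnegative. There $|Z_p|\asymp1$ and $K_p=O(1)$. Moreover,
\begin{equation}\label{eq:Hp}
H_p(0)=\pi_p\Big(1-\frac1p\Big)^{-k}\ge\frac1p,\qquad H_p(s)=H_p(0)+O(|s|\log p).
\end{equation}
For $p>w$, both $K_p$ and $Z_p$ equal
\[
1+\frac1p\sum_{j=1}^k\big((1-p^{-s_j})(1-p^{-s_j'})-1\big)+O(p^{-2}),
\]
so $H_p(s)=1+O(p^{-2})$ uniformly in $s$. Since $\prod_{p\le w}p\le L_2^{O(1)}$, it follows that
\[
H=\prod_pH_p(0)\gg L_2^{-O(1)}\qquad\text{and}\qquad\prod_pH_p(s)\ll L_2^{O(1)}.
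\]

We have $|\zeta(1+s_j+s_j')|\ll L$. Also, $1/\zeta(1+s_j)$ is $O(|s_j|)$ when $|s_j|\le1$, and is always $O(L)$. In both cases it is $O((1+|\xi_j|)^2/L)$. Hence
\begin{equation}\label{eq:Z}
Z\ll L^{-k}(1+|\xi|+|\xi'|)^{4k}.
\end{equation}

\emph{Proof of} (i). By~\eqref{eq:Z} and the rapid decay of $\varphi$, the region $|\xi|+|\xi'|>L^{1/2}$ contributes $O(L^{-A})$ to $T$. In the remaining region, $|s|\ll L^{-1/2}$. We use~\eqref{eq:Hp} for $p\le L_2$, and the estimate $H_p=1+O(p^{-2})$ for $p>L_2$. This shows that $\prod_pH_p(s)=(1+o(1))H$ uniformly. The pole of $\zeta$ at $1$ gives $Z=(1+o(1))\prod_js_js_j'/(s_j+s_j')$. Extending the integral back to $\R^{2k}$, we obtain
\[
T=\frac H{L^k}\bigg(\iint\varphi(\xi)\varphi(\xi')\prod_{j=1}^k\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}\,d\xi\,d\xi'+o(1)\bigg).
\]
To evaluate the double integral, apply $\partial_1\cdots\partial_k$ to~\eqref{eq:fourier}, square, and integrate over $[0,\infty)^k$. This shows that it equals $I(f)$.

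\emph{Proof of} (ii). Since $w=O(1)$, we have $\prod_{p\ne p_0}H_p(s)=O(1)$. The event $E_{p_0,j}$ has probability $1$, so
\[
H_{p_0}(s)\ll|1-p_0^{-s_j}|\,|1-p_0^{-s_j'}|\ll(1+|\xi_j|)(1+|\xi_j'|)\frac{(\log p_0)^2}{L^2}.
\]
Combining this with~\eqref{eq:Z} and integrating against $|\varphi(\xi)\varphi(\xi')|$ gives $T\ll(\log p_0)^2L^{-k-2}$.\qed

\end{document}
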